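\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\safe}{\mathit{Safe}}
\newcommand{\cover}{\mathit{Cover}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EXPTIME}{\mathbf{EXPTIME}}

\begin{document}

\title{Optimal Approximation Schemes for Consumption and Energy Games with Multiple Resource Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximation Schemes for Consumption and Energy Games}
\institute{}
\maketitle

\begin{abstract}
We show that controller synthesis with $d$ resources reduces to a single \emph{one-dimensional} mean-payoff game, provided that the controller is granted a margin of $1+\eps$ on its resources. For fixed $d$ and $\eps$, the game graph grows only by a polylogarithmic factor. Together with the recent polynomial-time algorithms for mean-payoff games, this yields an approximation scheme for consumption games with running time $(d/\eps)^{\calO(d)}\cdot n^{\calO(1)}$, where $n$ is the binary length of the input. For multi-dimensional energy games with capacities, whose numbers are bounded by $W$, the running time is $(d\cdot\log W/\eps)^{\calO(d)}\cdot n^{\calO(1)}$. This is fully polynomial in every fixed dimension, although the exact problem is $\EXPTIME$-complete. Under the Exponential Time Hypothesis, each of the factors $d^{\Theta(d)}$, $(1/\eps)^{\Theta(d)}$, and $(\log W)^{\Theta(d)}$ is necessary.
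\end{abstract}

\section{Introduction}
\label{sec-intro}

In this paper we show that a controller for a system with several resources can be synthesized, with an arbitrarily small loss, by solving a game with just \emph{one} resource. As a consequence, the number of resources disappears from the exponent of the size of the system.

The systems we consider are finite graphs whose states are divided between a controller (player~$\Box$) and an environment (player~$\Diamond$). There are $d$ resources, each stored in a tank of a given capacity. Transitions consume and replenish the resources, and player~$\Box$ must ensure that no tank ever runs dry. In the \emph{consumption games} of Br\'azdil, Chatterjee, Ku\v{c}era, and Novotn\'y~\cite{BCKN12}, a tank can only be refilled completely. In \emph{multi-dimensional energy games}~\cite{BJK10,CDHR10,FJLS11}, a transition may add any prescribed amount. We use the name \emph{resource games} for a model which contains both.

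As an example, think of an electric repair van that serves requests arriving during the day. Its resources are the battery charge, the time left until the driver's next break, and the stock of spare parts. The road network has millions of segments, and one segment may use a hundred-thousandth of the battery. An exact algorithm has to distinguish all combinations of the three loads. This precision is wasted, since the operator would gladly install a battery larger by one per cent. However, we cannot simply measure the loads in per cents. If we round the consumption of a segment up, the van stops after a hundred segments, and if we round it down, driving is free. A fixed rounding that is accurate along a path through $|S|$ states needs about $|S|/\eps$ levels per resource, and we are back at $|S|^d$ combinations. Moreover, the play is infinite, so the errors have an unlimited time to accumulate.

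It was argued in~\cite{BCKN12} that typical instances have few resources and very many states, so that one should look for algorithms that are efficient for small~$d$. The algorithms given there are polynomial only when the updates are also small, and the degree of the polynomial grows with~$d$. We remove both restrictions at the price of a margin~$\eps$. Our bounds use the following parameters:
\begin{itemize}
\item $d$, the number of resources, and $\eps$, the margin;
\item $\ell$, a bound on the updates, and $W$, a bound on all numbers in the input;
\item $n$, the length of the input, where numbers are written in \emph{binary}.
\end{itemize}

\noindent
\textbf{Main Results.} Call a strategy \emph{$\rho$-safe} if it never exhausts a resource after all consumption is divided by~$\rho$. In a consumption game, this is the same as enlarging the tanks by the factor~$\rho$. The \emph{$\eps$-synthesis problem} asks either to construct a $(1+\eps)$-safe strategy, or to report correctly that there is no $1$-safe strategy. We prove the following:
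\begin{enumerate}
\item[(A)] \emph{Many resources reduce to one.} The $\eps$-synthesis problem for a resource game with states $S$ and transitions $E$ reduces to one mean-payoff game of size $|E|\cdot(d\cdot\log(|S|W)/\eps)^{\calO(d)}$. Hence, it is solvable in time $(d\cdot\log W/\eps)^{\calO(d)}\cdot n^{\calO(1)}$ (Theorem~\ref{thm-main}).
\item[(B)] \emph{Consumption games are fixed-parameter tractable in $d$ and $\eps$.} For these games, the problem is solvable in time $(d/\eps)^{\calO(d)}\cdot n^{\calO(1)}$ (Theorem~\ref{thm-cons}).
\item[(C)] \emph{Both bounds are optimal} up to the constants in the exponents, assuming the Exponential Time Hypothesis (Theorem~\ref{thm-lower}). In particular, (B) extends neither to the exact problem nor to energy games.
\end{enumerate}
Thus, (B) and (C) give a precise sense in which consumption games are easier than energy games. They also bear on the three problems left open in~\cite{BCKN12}: faster algorithms for the set $\cover(s)$ of sufficient capacities, synthesis for safety combined with LTL, and optimization with priorities on resources. We solve all three up to the factor $1+\eps$ (Corollaries~\ref{cor-pareto} and~\ref{cor-ltl}). Table~\ref{tb} compares our bounds with those for the exact problems.

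The main idea is to let player~$\Box$ decide in every step whether an update is rounded up or down, and to let player~$\Diamond$ \emph{audit} these decisions. The auditor puts a price on each kind of rounding error, and player~$\Box$ pays for all errors from one purse. The purse is the only resource that remains.
\smallskip

\noindent
\textbf{Related Work.} Energy games with one resource are equivalent to mean-payoff games~\cite{BFLMS08}. In 2026, these were solved first in quasi-polynomial time~\cite{OpenAI26} and then in polynomial time. The latter result is also due to OpenAI, and we use the version of Comin~\cite{Comin26}. Our reduction does not depend on these algorithms, but the stated running times do.

With several resources and given capacities, energy games are $\EXPTIME$-complete already in a fixed dimension~\cite{FJLS11}. Without capacities and with a given initial load, they are $2$-$\EXPTIME$-complete~\cite{CS14,JLS15}. The algorithms of~\cite{JLS15,CJLS17} for a fixed dimension are pseudo-polynomial, with an exponent of $|S|$ that grows with~$d$. Whether a consumption game can be won with \emph{some} capacity is a Streett game~\cite{BCKN12}. This question is now fixed-parameter tractable as a consequence of~\cite{CJKLS17}, but its solution does not tell us which capacities suffice. Approximation has been studied for one energy resource under an assumption on cycle weights~\cite{CHKN14}, and for multi-criteria shortest paths~\cite{Warburton87,Ashvinkumar26}, which correspond to one player and no replenishment. Relaxing the bounds in games with counters in order to save \emph{memory} is the subject of~\cite{FHKS15}. To our knowledge, no approximation scheme for games with several resources had the running times in (A) or~(B).

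The closest techniques are the hyperplane separation of Chatterjee and Velner~\cite{CV13} and the perfect half space games of Colcombet, Jurdzi\'nski, Lazi\'c, and Schmitz~\cite{CJLS17}. There, too, the opponent selects linear combinations of the resources. The reduction in~\cite{CJLS17} is exact, concerns the existence of some initial load, and uses a number of half spaces that is polynomial in $|S|\cdot\ell$ for fixed~$d$. We put prices on rounding errors instead, need only polylogarithmically many price vectors, and respect given loads and capacities. Our auditor follows the ideas of Blackwell's approachability~\cite{Blackwell56} and of multiplicative weights~\cite{AHK12}. Initial loads are handled by a variant of Morris's counters~\cite{Morris78} in which the audit replaces the coin tosses.

\begin{table}[t]
\centering
\caption{Running times, with factors $n^{\calO(1)}$ omitted.}
\label{tb}
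\begin{tabular}{|l||l|l|}
\hline
Problem & Exact & With margin $1+\eps$\\
\hline\hline
Membership in $\cover(s)$ & $W^{\calO(d)}$ \cite{BCKN12} & $(d/\eps)^{\calO(d)}$\\
Membership in $\safe(s)$ & $(d\ell|S|)^{\calO(d)}$ \cite{BCKN12} & $(d/\eps)^{\calO(d)}$\\
Minimal vectors of $\cover(s)$ & $(d\ell|S|)^{\calO(d\cdot d!)}$ \cite{BCKN12} & $(d\log\ell/\eps)^{\calO(d)}$\\
Cheapest vector of $\cover(s)$ & as above & $(d/\eps)^{\calO(d)}$\\
\hline
Energy games, capacities & $W^{\calO(d)}$ \cite{FJLS11} & $(d\log W/\eps)^{\calO(d)}$\\
Energy games, no capacities & $(\ell|S|)^{2^{\calO(d\log d)}}$ \cite{JLS15} & $d^{\calO(d^2)}(\log W/\eps)^{\calO(d)}$\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec-def} fixes the notation. The reduction is presented in Section~\ref{sec-general}, its improvement for consumption games in Section~\ref{sec-cons}, and the lower bounds in Section~\ref{sec-lower}. Section~\ref{sec-concl} lists some open problems. The remaining proofs are in the Appendix.

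\section{Definitions}
\label{sec-def}

The $i$-th component of a vector $\alpha$ is written $\alpha(i)$. The relations $\leq$ and $<$, as well as $\min$, $\max$, and rounding, are applied to every component. An \emph{interval} is a finite set of consecutive positive integers, and it is \emph{initial} if it has the form $\{1,\ldots,t\}$. For a sequence $u_1,u_2,\ldots$ and an interval $I$ we put $u(I)=\sum_{t\in I}u_t$. Throughout the paper, $1/\eps$ is an integer greater than~$1$.

\begin{definition}
A \emph{resource game of dimension $d$} is a tuple $\R=(S,E,(S_\Box,S_\Diamond),c,g)$. Here $(S,E)$ is a finite directed multigraph in which every state has an outgoing transition, $(S_\Box,S_\Diamond)$ is a partition of~$S$, and $c,g\colon E\to\Zset_{\geq0}^d$ give the \emph{consumption} and the \emph{gain} of each transition.
\end{definition}

A play starts in a given state~$s$, and the owner of the current state always selects the next transition. Strategies may depend on the whole history. For a play $e_1e_2\cdots$ we write $c_t=c(e_t)$ and $g_t=g(e_t)$. Let $\alpha\in\Zset_{>0}^d$ be a \emph{capacity}, let $\beta\in\Zset_{>0}^d$ with $\beta\leq\alpha$ be an \emph{initial load}, and let $\rho\geq1$. The loads along the play are
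\[
 x_0=\rho\beta,\qquad x_t=\min\{\rho\alpha,\;x_{t-1}+\rho g_t-c_t\}.
\]
The play is \emph{$\rho$-safe} if $x_t>0$ for all~$t$. By unfolding the minimum, this holds iff
\begin{align}
 c(I)&<\rho\,(\alpha+g(I))&&\text{for every interval $I$, and}\label{eq-cap}\\
 c(I)&<\rho\,(\beta+g(I))&&\text{for every initial interval $I$.}\label{eq-init}
\end{align}
A strategy of player~$\Box$ is $\rho$-safe if all plays from $s$ consistent with it are $\rho$-safe. We use $\ell\geq2$ for a bound on the entries of $c$ and $g$, and $W\geq\ell$ for a bound that also covers $\alpha$ and~$\beta$.

\begin{definition}
The \emph{$\eps$-synthesis problem} is, given $\R$, $s$, $\alpha$, and $\beta$, either to output a $(1+\eps)$-safe strategy, or to report correctly that no $1$-safe strategy exists.
\end{definition}

\noindent
The strategies that we output have finite memory. They consist of a lookup table and $\calO(d)$ registers with polynomially many bits.

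In a \emph{consumption game} $\C$, each transition $e$ either \emph{reloads} the resource~$i$ or consumes an amount $c(e)(i)\in\{0,\ldots,\ell\}$ of it. For a capacity $\alpha$, we view $\C$ as a resource game with $\beta=\alpha$, where a reload of $i$ has consumption $0$ and gain $\alpha(i)$, and there are no other gains. Call an interval \emph{$i$-free} if none of its transitions reloads~$i$. Then a play is $\rho$-safe for $\alpha$ iff
\[
 c(I)(i)<\rho\,\alpha(i)\qquad\text{for every $i$ and every $i$-free interval $I$.}
\]
We use this condition also for positive rational vectors~$\alpha$. As in~\cite{BCKN12},
\begin{itemize}
\item $\cover(s)$ is the set of all $\alpha\in\Zset_{>0}^d$ for which there is a $1$-safe strategy from~$s$;
\item $\safe(s)$ is the set of all initial loads $\beta\in\Zset_{>0}^d$ from which player~$\Box$ can keep all loads positive if there are no capacities and he chooses the amount added by each reload.
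\end{itemize}
In~\cite{BCKN12}, only transitions leaving $S_\Box$ may reload. This can be arranged by subdividing transitions, and we assume it when we discuss $\safe(s)$.

A \emph{mean-payoff game} is a game graph with one integer weight on every edge, in which player~$\Box$ maximizes the limit inferior of the average weight. We use the following result as a black box.

\begin{theorem}[{\cite[Theorem~1]{Comin26}}]
\label{thm-mpg}
The values of a mean-payoff game and optimal memoryless strategies are computable in time polynomial in the binary length of the game.
\end{theorem}

\section{Algorithms for General Resource Games}
\label{sec-general}

We first isolate the task of rounding fairly, which does not involve resources at all. Then we show that fair rounding is enough for $\eps$-synthesis.

\subsection{Rounding Games and the Audit}

A \emph{rounding game} $\G$ with $k$ \emph{counters} has a finite set $V$ of positions, divided between the two players, and an initial position~$v_0$. Every position $v$ has a finite non-empty set of moves, and every move $e$ at $v$ has a vector $p(v,e)\in[0,1)^k$ of \emph{fractions}. In one \emph{round}, the owner of the current position $v$ selects a move~$e$, and then player~$\Box$ selects a vector $b\in\{0,1\}^k$ of \emph{bits}. The triple $(v,e,b)$ determines either the next position, or that the play \emph{fails} and stops.

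Let $p_t$ and $b_t$ be the fraction and the bit of a counter in round~$t$. A play is \emph{$(\varphi,B)$-fair} if for every counter and every interval $I$ of rounds,
\[
 |b(I)-p(I)|\leq\varphi\cdot p(I)+B.
\]
The \emph{canonical rounding} is given by $b_t=\lfloor P_t\rfloor-\lfloor P_{t-1}\rfloor$, where $P_t=p_1+\cdots+p_t$. It is $(0,1)$-fair. We cannot enforce it by storing the fractional parts of all $P_t$ in the positions, because that is exactly the blow-up we want to avoid.

Instead, we open two \emph{accounts} for each counter, so there are $m=2k$ of them. In every round, an account has a \emph{debit} $a$ and a \emph{credit}~$r$. For the first account of a counter we put $(a,r)=(b,p)$, and for the second $(a,r)=(p,b)$. Let $\gamma=\varphi/32$ and $q=1+\gamma$. A vector $h\in\{0,\ldots,B\}^m$ assigns the \emph{price} $q^{h(j)}$ to the account~$j$. The mean-payoff game $\M(\G)$ has the initial vertex $(v_0,\vec0)$, and it simulates one round by three steps:
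\begin{enumerate}
\item In $(v,h)$, the owner of $v$ selects a move $e$. The edge leads to $(v,e,h)$ and has weight~$0$.
\item In $(v,e,h)$, player~$\Box$ selects the bits. The edge has weight $\sum_j q^{h(j)}(r_j-a_j)$. It leads to a vertex $[v',h]$, where $v'$ is the next position. If the play of $\G$ fails, it leads to a sink with a loop of weight~$-1$.
\item In $[v',h]$, player~$\Diamond$ either selects any $h'$ and goes to $(v',h')$ with the weight
\[
 \textstyle\sum_j\max\{0,\;q^{h'(j)}-q^{h(j)}\},
\]
called the \emph{compensation}, or he \emph{restarts} by going to $(v_0,\vec0)$ with weight~$m$.
\end{enumerate}
The restart is the usual way of expressing an initial credit by a mean-payoff condition, cf.~\cite{BFLMS08}. If $1/\varphi$ is an integer and all fractions are multiples of $1/M$, then the weights become integers after multiplication by $M\gamma^{-B}$.

The following lemma is the core of the paper.

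\begin{lemma}
\label{lem-audit}
Suppose that $\G$ has at most $N$ positions and that its fractions are multiples of $1/M$. Let $1/\varphi\geq16$ and $B\geq 1$ be integers such that
\begin{equation}
\label{eq-B}
 B\;\geq\;\frac{64}{\varphi}\cdot\ln\Bigl(5mN\cdot(4B^2M^2/\varphi)^m\Bigr).
\end{equation}
\begin{enumerate}
\item If player~$\Box$ can avoid failure in $\G$ while using the canonical rounding, then the value of $\M(\G)$ in its initial vertex is non-negative.
\item Every memoryless strategy that ensures a non-negative mean payoff from this vertex yields a finite-memory strategy in $\G$ under which no play fails and every play is $(\varphi,B)$-fair.
\end{enumerate}
\end{lemma}

\noindent
Intuitively, the canonical rounding keeps between zero and one unit in every account. The compensation covers any increase in the value of this stock, so an honest player never goes bankrupt. If player~$\Box$ cheats, then player~$\Diamond$ lets each price grow exponentially with the debt in its account. A potential argument bounds the debts after $t$ rounds by $\calO(\varphi^{-1}\log(mt))$. This alone is useless for infinite plays. However, as long as the debts are at most $B$, the memoryless strategy and the auditor together form a finite-state system. A debt above $B$ would thus appear within $N(4B^2M^2/\varphi)^m$ rounds, which~\eqref{eq-B} excludes.

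The resulting controller runs the auditor in its own registers and uses the prices to look up its next move. The exact debts are known to the controller, but they are not a part of the game that we solve.

\subsection{From Resources to Rounding}

Fix $\R$, $s$, $\alpha$, and $\beta$. Put $\varphi=\eps/16$ and $K=(2B+2)/\varphi$, where the integer $B\geq1$ is chosen later. We define a rounding game $\G_\R$ with four counters per resource. A position consists of a state of~$\R$, which determines the owner and the moves, and of numbers $z,X,Y$ for each resource. The initial position has the state $s$ and all numbers equal to zero. We describe a single resource and omit its index.

Two counters check the capacity. The consumption $c$ of the selected transition is written as $(j+p)\cdot\alpha/K$ with $j\in\Zset$ and $p\in[0,1)$. The fraction is~$p$, and the bit $b$ determines the rounded consumption $\hat c=(j+b)\cdot\alpha/K$. The second counter produces a rounded gain $\hat g$ in the same way. We replace $z$ with $\max\{0,z+\hat c-\hat g\}$, and the play fails if $z>\alpha+2\alpha/K$.

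The other two counters check the initial load, which may be much smaller than $\alpha/K$. The numbers $X$ and $Y$ estimate the total consumption and the total gain. They belong to the floating-point grid
\[
 \Gamma=\frac{\beta}{K}\cdot\Bigl(\{0,\ldots,K-1\}\cup\{j\cdot2^i\mid K\leq j<2K,\ i\geq0\}\Bigr).
\]
To add $c$ to $X$, we take the consecutive points $y^-,y^+$ of $\Gamma$ with $y^-\leq X+c<y^+$. The fraction is $(X+c-y^-)/(y^+-y^-)$. The new value of $X$ is $y^-$ if the bit is $0$, and $y^+$ otherwise. The gain is added to $Y$ in the same way. If now $Y>2\alpha/\varphi$, then $X$ and $Y$ are \emph{switched off} forever, i.e., they are no longer stored and their fractions are zero. Otherwise, the play fails if $X>(1+\varphi)(\beta+Y)$.

\begin{lemma}
\label{lem-track}
\begin{enumerate}
\item If the moves in $\G_\R$ follow a $1$-safe play of $\R$ and the rounding is canonical, then the play does not fail.
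\item If a play of $\G_\R$ does not fail and is $(\varphi,B)$-fair, then its moves form a $(1+\eps)$-safe play of~$\R$.
\end{enumerate}
\end{lemma}

\noindent
The number of positions of $\G_\R$ depends on $B$, but it enters~\eqref{eq-B} only through its logarithm. Hence a small $B$ suffices, and the two lemmas give our main result.

\begin{theorem}
\label{thm-main}
The $\eps$-synthesis problem for resource games reduces to solving one mean-payoff game of binary length $|E|\cdot(d\cdot\log(|S|W)/\eps)^{\calO(d)}$, which is constructible in time polynomial in this bound. Consequently, the problem is solvable in time
\[
 (d\cdot\log W/\eps)^{\calO(d)}\cdot n^{\calO(1)}.
\]
\end{theorem}

\noindent
Energy games are often considered without capacities, so that only~\eqref{eq-init} is required. A doubly exponential capacity is known to be as good as an infinite one~\cite{JLS15}, and Theorem~\ref{thm-main} depends only on its logarithm. Thus, the margin makes this $2$-$\EXPTIME$-complete problem solvable in singly exponential time.

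\begin{corollary}
\label{cor-nocap}
The $\eps$-synthesis problem for resource games without capacities is solvable in time $d^{\calO(d^2)}\cdot(\log W/\eps)^{\calO(d)}\cdot n^{\calO(1)}$.
\end{corollary}

\section{Algorithms for Consumption Games}
\label{sec-cons}

In this section we remove the factor $(\log W)^{\calO(d)}$ for consumption games. We fix such a game $\C$ and a state~$s$.

\subsection{The Membership Problems}

Large numbers matter only if some transitions consume a tiny part of a tank. Tiny amounts can be rounded up, provided that not too many of them occur between two reloads. An exactly safe strategy may need very many, because it may make long detours for small savings of the other resources. The next lemma says that a margin makes long detours unnecessary.

\begin{lemma}[Short consumption property]
\label{lem-short}
Let $1/\xi$ be a positive integer, and put
\[
 Q=|S|\cdot(2^d/\xi)^d,\qquad T=\bigl(2^d(Q+2)\bigr)^d.
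\]
If there is a $1$-safe strategy for a rational capacity $\alpha$, then there is a $(1+\xi)$-safe strategy for $\alpha$ under which, for every $i$, each $i$-free interval contains at most $T$ transitions that consume a positive amount of~$i$.
\end{lemma}

\noindent
Observe that $T$ depends neither on $\alpha$ nor on~$\ell$. The new strategy follows an imaginary play of the old one, and from time to time it skips ahead in this play to a similar configuration. A skipped part that reloads a set $J$ of resources may cause a small error in these resources. Such a skip is therefore repeated only after all of $J$ has been reloaded in the real play.

By Lemma~\ref{lem-short}, we may round each consumption up to a multiple of $\xi\alpha(i)/T$. After rescaling, all numbers have $\calO(\log(T/\xi))$ bits, and Theorem~\ref{thm-main} gives the following.

\begin{theorem}
\label{thm-cons}
The $\eps$-synthesis problem for consumption games, even with rational capacities, is solvable in time
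\[
 (d/\eps)^{\calO(d)}\cdot n^{\calO(1)}.
\]
In particular, for a given $\alpha\in\Zset_{>0}^d$ we can within this time either conclude that $\alpha\notin\cover(s)$, or construct a strategy witnessing $\lceil(1+\eps)\alpha\rceil\in\cover(s)$. The same holds for $\safe(s)$.
\end{theorem}

\subsection{Minimal Vectors, Costs, and Linear-Time Properties}

Lemma~\ref{lem-short} also shows that, up to the margin, no tank needs a capacity above $\ell T+1$. This leaves only few candidates for minimal and for cheapest vectors.

\begin{corollary}
\label{cor-pareto}
\begin{enumerate}
\item In time $(d\cdot\log\ell/\eps)^{\calO(d)}\cdot n^{\calO(1)}$ we can compute a set $P\subseteq\cover(s)$ such that for every $\alpha\in\cover(s)$ there is $\alpha'\in P$ with $\alpha'\leq(1+\eps)\alpha$.
\item Let $w\in\Zset_{>0}^d$ be a part of the input and let $\cover(s)\neq\emptyset$. In time $(d/\eps)^{\calO(d)}\cdot n^{\calO(1)}$ we can compute $\alpha'\in\cover(s)$ whose cost $\sum_i w(i)\alpha'(i)$ is at most $1+\eps$ times the minimum.
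\end{enumerate}
\end{corollary}

\noindent
A \emph{Streett condition} is a list of pairs $(G_j,R_j)$ of sets of transitions. It requires that a play using $G_j$ infinitely often also uses $R_j$ infinitely often. As observed in~\cite{BCKN12}, such a pair behaves like a resource with a large tank. Enlarging this tank does no harm, so the condition is met exactly.

\begin{corollary}
\label{cor-ltl}
The time bounds for $\eps$-synthesis in Theorems~\ref{thm-main} and~\ref{thm-cons} remain valid, with $d+k$ in place of~$d$, if safe strategies must also satisfy a Streett condition with $k$ pairs. Hence, $\eps$-synthesis for consumption games with an LTL objective $\psi$ is solvable in time $f(d,\eps,|\psi|)\cdot n^{\calO(1)}$ for a computable~$f$.
\end{corollary}

\section{Lower Bounds}
\label{sec-lower}

The Exponential Time Hypothesis (ETH) asserts that, for some $\delta>0$, 3-SAT with $\nu$ variables cannot be solved in time $\calO(2^{\delta\nu})$. It implies that none of the factors in our bounds can be substantially improved.

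\begin{theorem}
\label{thm-lower}
Assume ETH, and let $f$ be any computable function. The $\eps$-synthesis problem cannot be solved
\begin{enumerate}
\item in time $2^{o(d\log d)}\cdot n^{\calO(1)}$ for consumption games and $\eps=1/2$;
\item in time $f(d)\cdot(n/\eps)^{o(d)}$ for consumption games;
\item in time $f(d)\cdot n^{o(d)}$ for resource games and $\eps=1/2$.
\end{enumerate}
\end{theorem}

\noindent
The first item follows from a known lower bound for Streett games. The other two are reductions from the clique problem. The third one rules out a factor $(\log W)^{o(d)}$ in Theorem~\ref{thm-main}, because $\log W\leq n$. It encodes vertices as exchange rates between resources, which is possible only when tanks can be refilled partially.

\section{Conclusions}
\label{sec-concl}

With an arbitrarily small margin, a game with several resources is essentially a mean-payoff game on a slightly larger graph, and the cost of each further resource is now known up to constants in the exponents. Our algorithms are not yet practical, since the available polynomial bounds for mean-payoff games have a high degree. We consider the following questions the most interesting:
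\begin{itemize}
\item Can the games $\M(\G)$ be solved faster than general mean-payoff games? The auditor in our proof changes each exponent only by a constant, which suggests that a heuristic search might explore only a small part of them.
\item What is the best constant in the exponent of $1/\eps$? We made no attempt to optimize it.
\item Does the audit extend to stochastic environments? Our passage from finite to infinite plays uses a shortest violating play, and this argument says nothing about probabilities.
\end{itemize}

\newpage
\appendix

\begin{center}
\huge\bf Technical Appendix
\end{center}

\section{Proofs for General Resource Games}

\subsection*{Proof of Lemma~\ref{lem-audit}}

\paragraph{Item 1.} Player~$\Box$ follows his strategy from $\G$ with the canonical rounding. He ignores the prices, and he begins afresh after every restart. For the first account of a counter let $y=P_t-\lfloor P_t\rfloor$, and for the second let $y=1-(P_t-\lfloor P_t\rfloor)$. In both cases $y\in[0,1]$, and in each round $y$ changes by $r-a$.

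Let $\Sigma$ be the total weight since the beginning or the last restart. We claim that
\[
 \textstyle m+\Sigma\;\geq\;\sum_j q^{h(j)}y_j
\]
at all times. This holds initially, since all prices are~$1$. Step~2 changes both sides by the same amount. A change of prices in Step~3 changes the right-hand side by $\sum_j(q^{h'(j)}-q^{h(j)})y_j$, which is at most the compensation. This proves the claim.

Hence $\Sigma\geq-m$, and each restart completes a part of the play with non-negative weight. The sink is never reached. So every prefix of the play has weight at least $-m$, and the mean payoff is non-negative.

\paragraph{Item 2.} Let $\sigma$ be such a strategy. In the part of $\M(\G)$ reachable under $\sigma$ there is no closed walk of negative weight, as player~$\Diamond$ could repeat it forever. In particular, the sink is unreachable. Since a path can be closed by a restart, we also have:
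\begin{quote}
$(\ast)$ Every path consistent with $\sigma$ that leads from $(v_0,\vec0)$ to a vertex $[v,h]$ has weight at least $-m$.
\end{quote}

\emph{The strategy.} For each account we keep a \emph{debt} $D$, a \emph{meter} $f$, and an exponent~$h$, all initially zero. The moves of player~$\Box$ and the bits are those selected by $\sigma$ for the current position and exponents. After a round with debit $a$ and credit $r$, we perform
\begin{align*}
 &D\leftarrow\max\{0,\;D+a-(1+\varphi)r\};\qquad f\leftarrow f+a+r;\\
 &\text{if } f\geq1\text{, then } f\leftarrow0 \text{ and } h\leftarrow\lfloor D\rfloor.
\end{align*}
As long as all debts are at most $B$, the new exponents are a legal choice in Step~3, and we are simulating a path of $\M(\G)$ consistent with~$\sigma$.

We show below that no debt ever exceeds~$B$. This suffices. Indeed, no play fails, and every account satisfies $a(I)\leq(1+\varphi)r(I)+B$ for all intervals~$I$. For the two accounts of a counter this gives
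\[
 b(I)\leq(1+\varphi)p(I)+B,\qquad b(I)\geq\frac{p(I)-B}{1+\varphi}\geq(1-\varphi)p(I)-B.
\]

\emph{A shortest violation.} Suppose that some debt exceeds $B$ after $t$ rounds of some play, and choose the play so that $t$ is minimal. Each meter is a multiple of $1/M$ in $[0,1)$, and each debt is a multiple of $\varphi/M$. Hence the position and the registers at the beginning of the rounds $1,\ldots,t$ range over at most
\[
 N\cdot\bigl((B+1)\cdot M\cdot(BM/\varphi+1)\bigr)^m\;\leq\;N\cdot(4B^2M^2/\varphi)^m
\]
values. The strategy depends only on these data. If two rounds began with the same data, player~$\Diamond$ could omit the part between them, contrary to the minimality of~$t$. Thus
\begin{equation}
\label{eq-t}
 t\leq N\cdot(4B^2M^2/\varphi)^m.
\end{equation}

\emph{The weight of the path.} Fix an account, and divide the $t$ rounds into \emph{phases}, each of which ends when the meter is reset. The last phase may be incomplete. During a phase, the exponent $h$ and the price $\theta=q^h$ are constant, and the phase begins with $h\leq D<h+1$. The sum of $a+r$ over a phase is less than~$3$, and for a complete phase it is at least~$1$. Since $3(1+\varphi)\leq4$, in every round of the phase the three numbers
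\begin{equation}
\label{eq-range}
 D,\qquad D+a,\qquad \hat D=D+a-(1+\varphi)r
\end{equation}
lie in $[h-4,h+4)$, where $D$ is the debt before the round.

In particular, the exponent grows by at most $3$ at the end of a phase. The compensation for this account is then at most $(q^3-1)\theta\leq4\gamma\theta$, which is at most the sum of $4\gamma\theta(a+r)$ over the phase. We apply $(\ast)$ to the path that ends after Step~2 of round~$t$ and obtain
\begin{equation}
\label{eq-weight}
 \sum\theta\cdot\bigl((1-4\gamma)a-(1+4\gamma)r\bigr)\;\leq\;m,
\end{equation}
where the sum ranges over all accounts and all rounds $1,\ldots,t$.

\emph{The potential.} Let $\Phi(x)=\int_0^x q^u\,du$ for real~$x$, and let $D'=\max\{0,\hat D\}$ be the debt after a round. By the range of the numbers in~\eqref{eq-range},
\[
 \Phi(D+a)-\Phi(D)\leq q^4\theta a,\qquad \Phi(D+a)-\Phi(\hat D)\geq q^{-4}\theta(1+\varphi)r.
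\]
Further, $\Phi(D')-\Phi(\hat D)\leq2$, because $\hat D\geq-2$ and $q^u\leq1$ for $u\leq0$. Put $\kappa=q^4/(1-4\gamma)$. Since $\gamma\leq1/512$, we have $\kappa\leq2$ and
\[
 q^4\kappa(1+4\gamma)=q^8\cdot\frac{1+4\gamma}{1-4\gamma}\leq e^{17\gamma}\leq1+32\gamma=1+\varphi.
\]
Therefore
\[
 \Phi(D')-\Phi(D)\;\leq\;\kappa\theta\cdot\bigl((1-4\gamma)a-(1+4\gamma)r\bigr)+2.
\]
We sum over all accounts and rounds. By~\eqref{eq-weight}, the debts $D_j$ after round $t$ satisfy $\sum_j\Phi(D_j)\leq2m+2mt$. For $x\geq0$ we have $\Phi(x)=(q^x-1)/\ln q\geq q^x-1\geq0$, so $q^{D_j}\leq5mt$ for every~$j$. As $\ln q\geq\gamma/2=\varphi/64$, we get
\[
 D_j\leq\frac{64}{\varphi}\cdot\ln(5mt)\leq B
\]
by~\eqref{eq-t} and~\eqref{eq-B}. This is a contradiction.\qed

\subsection*{Proof of Lemma~\ref{lem-track}}

We fix one resource. Each of its four counters replaces an amount $u_t$ with
\[
 \hat u_t=u_t+\eta_t(b_t-p_t).
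\]
For the first two counters, $\eta_t=\alpha/K$. For $X$ and $Y$, up to and including the round in which they are switched off, $\hat u_t$ is the increment of the stored number and $\eta_t=y^+-y^-$.

In all cases, $\eta_t$ is non-decreasing and $\eta_tp_t\leq u_t$. This is clear for the first two counters. For $X$ it holds because $X_{t-1}\leq y^-\leq X_t$ and the gaps of $\Gamma$ are non-decreasing. The definition of $\Gamma$ also gives $\eta_t\leq(\beta+X_t)/K$. The same applies to~$Y$.

Let $I$ be an interval with last element~$t$. The sequence $(\eta_\tau)_{\tau\in I}$ is a non-negative combination of the indicator functions of the suffixes of~$I$, and the coefficients sum to~$\eta_t$. If the play is $(\varphi',B')$-fair, we apply fairness to each suffix and obtain
\begin{equation}
\label{eq-abel}
 |\hat u(I)-u(I)|\;\leq\;\varphi'\sum_{\tau\in I}\eta_\tau p_\tau+B'\eta_t\;\leq\;\varphi'\,u(I)+B'\eta_t.
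\end{equation}
Note also that the value of $z$ after round $t$ is the maximum of $0$ and of all $\hat c(I)-\hat g(I)$, where $I$ ends in~$t$. We write $C$ and $G$ for the total consumption and the total gain up to the current round.

\paragraph{Item 1.} We use~\eqref{eq-abel} with $(\varphi',B')=(0,1)$. By~\eqref{eq-cap},
\[
 \hat c(I)-\hat g(I)\leq c(I)-g(I)+2\alpha/K<\alpha+2\alpha/K,
\]
so $z$ never causes a failure. While $X$ and $Y$ are in use, we have $X\leq C+(\beta+X)/K$ and $G\leq Y+(\beta+Y)/K$. Together with $C<\beta+G$, this yields
\[
 (1-1/K)X\leq(1+2/K)(\beta+Y).
\]
Since $K\geq4/\varphi$, it follows that $X\leq(1+\varphi)(\beta+Y)$.

\paragraph{Item 2.} Let $\mu=(1+\varphi)/(1-\varphi)$. Then $(1+\varphi)^2\leq\mu\leq2$ and $\mu^3<1+\eps$. By~\eqref{eq-abel} and the bound on~$z$, every interval satisfies
\[
 (1-\varphi)c(I)\;\leq\;(1+\varphi)g(I)+\alpha+(2B+2)\alpha/K\;=\;(1+\varphi)(\alpha+g(I)).
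\]
Hence $c(I)\leq\mu(\alpha+g(I))$, which proves~\eqref{eq-cap} for $\rho=1+\eps$.

It remains to prove~\eqref{eq-init}. Up to and including the round in which $X$ and $Y$ are switched off, \eqref{eq-abel} and $B/K\leq\varphi$ give
\[
 (1-\varphi)C\leq X+\varphi(\beta+X),\qquad Y\leq(1+\varphi)G+\varphi(\beta+Y).
\]
The second inequality implies $\beta+Y\leq\mu(\beta+G)$. If the counters remain in use after the current round, then $X\leq(1+\varphi)(\beta+Y)$. The first inequality then gives $(1-\varphi)C\leq(1+\varphi)^3(\beta+Y)$, and so
\[
 C\leq\mu^2(\beta+Y)\leq\mu^3(\beta+G).
\]
When the counters are switched off, we have $2\alpha/\varphi<Y\leq2(\beta+G)$. Thus $\alpha\leq\varphi(\beta+G)$ in this round and in all later rounds. In these rounds, the bound for intervals gives
\[
 C\leq\mu(\alpha+G)\leq\mu(1+\varphi)(\beta+G)\leq\mu^3(\beta+G).
\]
This proves~\eqref{eq-init} for $\rho=1+\eps$.\qed

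\subsection*{Proof of Theorem~\ref{thm-main}}

In $\G_\R$, each $z$ has $K+3$ possible values. The stored values of $X$ and $Y$ are at most $6W/\varphi$, and there are $\calO(K\log(W/\varphi))$ such points in~$\Gamma$. So we can take $N=|S|\cdot(K\log(W/\varphi))^{\calO(d)}$.

The fractions of the first two counters of resource $i$ are multiples of $1/\alpha(i)$. Each fraction of the other two is a multiple of $1/(2^j\beta(i))$, where $2^j\beta(i)/K$ is the current gap and $2^j\leq7W/\varphi$. So we can take
\[
 \textstyle M=2^{\lceil\log_2(7W/\varphi)\rceil}\cdot\prod_i\alpha(i)\beta(i).
\]
As $m=8d$, the right-hand side of~\eqref{eq-B} is
\[
 \calO\bigl(\varphi^{-1}(\log|S|+d^2\log(W/\varphi)+d\log B)\bigr).
\]
By repeated doubling we thus find $B=\calO(d^2\eps^{-1}\log(d|S|W/\eps))$ that satisfies~\eqref{eq-B}.

The game $\M(\G_\R)$ has $|E|\cdot(K\log(W/\varphi))^{\calO(d)}\cdot(2B+2)^{\calO(d)}$ edges. After scaling, its weights have $\calO(\log(dM)+B\log(1/\varphi))$ bits. This gives the stated length.

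If there is a $1$-safe strategy in $\R$, then the value of $\M(\G_\R)$ is non-negative by the first items of Lemmas~\ref{lem-track} and~\ref{lem-audit}. So, if the value is negative, we report that there is no such strategy. Otherwise, the second items turn an optimal memoryless strategy into a $(1+\eps)$-safe strategy in~$\R$.

By Theorem~\ref{thm-mpg}, the total time is $(d\cdot\log(|S|W)/\eps)^{\calO(d)}\cdot n^{\calO(1)}$. Finally, $(\ln x)^j\leq j!\cdot x$ for all $x\geq1$ and $j\in\Zset_{\geq0}$, and hence
\begin{equation}
\label{eq-log}
 (\log(2|S|))^{\calO(d)}\leq(2d)^{\calO(d)}\cdot|S|.
\end{equation}
This removes $|S|$ from the first factor.\qed

\subsection*{Proof of Corollary~\ref{cor-nocap}}

For $\rho=1$ we have an ordinary energy game with the updates $g-c$. By~\cite[Section~3.2]{JLS15}, there is an explicit $\lambda$ with $\log\lambda=(2d)^{\calO(d)}\log(|E|\ell)$ such that, in every state, the winner does not change when the loads above $\lambda$ are lowered to~$\lambda$. Put $\alpha(i)=\max\{\beta(i),\lambda\}$. The winning region of player~$\Box$ is then closed under truncation to~$\alpha$. So, if he has a $1$-safe strategy without capacities, he has one for the capacity~$\alpha$. Conversely, a $(1+\eps)$-safe strategy for $\alpha$ satisfies~\eqref{eq-init}. It remains to apply Theorem~\ref{thm-main}.\qed

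\section{Proofs for Consumption Games}

\subsection*{Proof of Lemma~\ref{lem-short}}

A \emph{configuration} is a pair $(v,x)$, where $v\in S$ and the vector $x\in\Zset_{\geq0}^d$, $x<\alpha$, records the consumption of each resource since its last reload or since the beginning. Being $1$-safe is a safety objective on the finite set of configurations, so player~$\Box$ has a winning strategy $\sigma$ that depends only on the configuration. Let $H$ be the graph of the configurations reachable from $(s,\vec0)$ under~$\sigma$.

Let $\eta=\xi/2^d$ and $J\subseteq\{1,\ldots,d\}$. A \emph{$J$-path} is a possibly empty path in $H$ that reloads only resources from~$J$. The \emph{$J$-type} of $(v,x)$ consists of $v$ and of the numbers $\lfloor x(j)/(\eta\alpha(j))\rfloor$ for $j\in J$. There are at most $Q$ such types. A \emph{$J$-jump} from a configuration $u$ leads to a configuration $u'=(v,x')$ that maximizes $\sum_{i\notin J}x'(i)$ among the configurations that have the same $J$-type as $u$ and are reachable from $u$ by a $J$-path. By maximality, we have:
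\begin{quote}
$(\ast\ast)$ No $J$-path from $u'$ that consumes a positive amount of a resource outside $J$ ends in a configuration with the same $J$-type as~$u'$.
\end{quote}

\emph{The strategy.} A time $t\geq1$ is a \emph{$J$-checkpoint} of a play $e_1e_2\cdots$ if every resource of $J$ is reloaded by one of $e_{t'+1},\ldots,e_t$, where $t'$ is the previous $J$-checkpoint, or $0$ if there is none. In particular, every time is an $\emptyset$-checkpoint. If $i\in J$, then an $i$-free interval contains at most one $J$-checkpoint.

The new strategy keeps a vertex of $H$, called the \emph{guide}, which is initially $(s,\vec0)$. It selects the transition that $\sigma$ selects in the guide. After each transition $e_t$, the guide moves along~$e_t$. Then it performs, in some fixed order, one $J$-jump for every $J$ such that $t$ is a $J$-checkpoint. Jumps preserve the state, so the guide always has the same state as the real play. Further, the guide travels along a path of~$H$.

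\emph{Safety.} Let $I$ be an $i$-free interval. Between the moments just before the first and just after the last transition of~$I$, the real transitions increase the $i$-th component of the guide by $c(I)(i)$. A $J$-jump with $i\notin J$ does not decrease this component. A $J$-jump with $i\in J$ decreases it by less than $\eta\alpha(i)$, and it occurs at most once for each~$J$. The component always stays in $[0,\alpha(i))$. Hence
\[
 c(I)(i)<\alpha(i)+2^d\eta\alpha(i)=(1+\xi)\alpha(i).
\]

\emph{Counting.} Fix $i$, and call a transition \emph{active} if it consumes a positive amount of~$i$. Put $N_{-1}=0$ and $N_k=2^d(Q+1)(N_{k-1}+1)$. We show by induction on $k$ that if $i\notin J$, $|J|=k$, and an interval $I$ reloads only resources from~$J$, then $I$ contains at most $N_k$ active transitions.

For each $J'\not\subseteq J$, the interval $I$ contains at most one $J'$-checkpoint. We cut $I$ after these checkpoints into at most $2^d$ \emph{pieces}. Between two transitions of the same piece, the guide performs only $J'$-jumps with $J'\subseteq J$. So it follows a $J$-path throughout the piece. We cut each piece after its $J$-checkpoints into \emph{segments}.

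If $J=\emptyset$, then each segment is a single transition. Otherwise, a segment without its last transition reloads only a proper subset of~$J$, since it contains no $J$-checkpoint. In both cases, a segment contains at most $N_{k-1}+1$ active transitions, in the second case by the induction hypothesis.

Every segment except the first one in its piece is preceded by a $J$-jump inside the piece. Label the segment with the $J$-type of the target of this jump. By $(\ast\ast)$, the label of a segment with an active transition cannot occur again later in the piece. Thus at most $Q+1$ segments of a piece contain active transitions, and the claim follows.

Finally, take $J=\{1,\ldots,d\}\setminus\{i\}$. Since $N_k+1\leq2^d(Q+2)(N_{k-1}+1)$, we have $N_{d-1}\leq T$.\qed

\subsection*{Proof of Theorem~\ref{thm-cons}}

Let $\xi=\eps/4$, let $T$ be as in Lemma~\ref{lem-short}, and put $A=T/\xi$. Let $\C'$ have the same graph and the same reloads as $\C$, the capacity $A+2T=(1+2\xi)A$ for every resource, and the consumption
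\[
 c'(e)(i)=\min\bigl\{2A,\ \lceil A\cdot c(e)(i)/\alpha(i)\rceil\bigr\}.
\]
We solve the $\xi$-synthesis problem for $\C'$ by Theorem~\ref{thm-main}.

Suppose that $\C$ has a $1$-safe strategy. Under the strategy of Lemma~\ref{lem-short}, every $i$-free interval satisfies $c'(I)(i)<(1+\xi)A+T=A+2T$. So $\C'$ has a $1$-safe strategy, and a negative answer for $\C'$ is correct for~$\C$.

Conversely, under a $(1+\xi)$-safe strategy in $\C'$, every $i$-free interval satisfies
\[
 c'(I)(i)<(1+\xi)(1+2\xi)A\leq(1+\eps)A<2A.
\]
Hence no transition with $c'(e)(i)=2A$ is used, and $c(I)(i)\leq\alpha(i)\,c'(I)(i)/A<(1+\eps)\alpha(i)$. So the strategy is $(1+\eps)$-safe in~$\C$.

All numbers in $\C'$ are at most $2A$, and $\log A=\calO(d\log|S|+d^3+d^2\log(1/\eps))$. The time bound follows from Theorem~\ref{thm-main} and~\eqref{eq-log}.

Now we turn to $\safe(s)$. Let $L=d\ell|S|$. The finite reload property of~\cite{BCKN12} states that a vector of $\safe(v)$ stays in $\safe(v)$ when its entries above $L$ are lowered to~$L$. We extend the states of $\C$ by the set $J$ of the resources reloaded so far, and we split each resource $i$ in two:
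\begin{itemize}
\item the first copy has capacity $\alpha(i)$, is never reloaded, and is consumed only while $i\notin J$;
\item the second copy has capacity $L$, is reloaded together with~$i$, and is consumed only while $i\in J$.
\end{itemize}
If $\alpha\in\safe(s)$, then player~$\Box$ can play safely in $\C$ even if he discards the loads above $L$ after every step. This is a $1$-safe strategy in the new game. Conversely, a $(1+\eps)$-safe strategy in the new game is safe in $\C$ from the load $\lceil(1+\eps)\alpha\rceil$, if every reload raises the load to at least~$2L$. The new game has dimension $2d$ and $2^d|S|$ states, so the time bound is unchanged.\qed

\subsection*{Proof of Corollary~\ref{cor-pareto}}

Let $\xi=\eps/8$, and let $T$ be as in Lemma~\ref{lem-short}. To \emph{test} a rational vector $\alpha^*$, we solve the $\xi$-synthesis problem for it. If we obtain a strategy, we record the vector $\lceil(1+\xi)\alpha^*\rceil$, which belongs to $\cover(s)$.

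\paragraph{Item 1.} Let $\alpha\in\cover(s)$. Since consumption is integral, there is a $1$-safe strategy even if all entries of $\alpha$ are decreased by~$1/2$. By Lemma~\ref{lem-short}, there is one also for the vector $\alpha^\circ$ given by
\[
 \alpha^\circ(i)=\min\{(1+\xi)(\alpha(i)-1/2),\ \ell T+1\}.
\]
Let $\alpha^*$ be obtained by rounding the entries of $\alpha^\circ$ up to integer powers of $1+\xi$. The test of $\alpha^*$ succeeds. As $(1+\xi)^3\leq1+\eps/2$, the recorded vector has entries at most $\lceil(1+\eps/2)(\alpha(i)-1/2)\rceil$. If $\eps\alpha(i)\leq1$, this is at most $\alpha(i)$. Otherwise it is at most $(1+\eps/2)\alpha(i)+1/2\leq(1+\eps)\alpha(i)$.

Each entry of $\alpha^*$ is one of $\calO(\xi^{-1}\log(\ell T))$ numbers. We test all combinations and let $P$ be the set of recorded vectors. The time bound follows from Theorem~\ref{thm-cons} and~\eqref{eq-log}.

\paragraph{Item 2.} Let $\alpha\in\cover(s)$ have the minimal cost~$U^*$. By Lemma~\ref{lem-short}, we have $U^*\leq(\ell T+1)\sum_iw(i)$. So we can try all candidates for a power of two $U$ with $U^*\leq U<2U^*$.

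We proceed as above, but before rounding we raise each $\alpha^\circ(i)$ to at least $\xi U/(d\,w(i))$. Then $\alpha^*(i)$ lies between $\xi U/(d\,w(i))$ and $2U/w(i)$, which leaves $\calO(\xi^{-1}\log(d/\xi))$ possibilities. A raised entry contributes at most $w(i)+2\xi U/d$ to the cost of the recorded vector, and any other entry at most $(1+\eps)w(i)\alpha(i)$. Hence the cheapest recorded vector costs at most $(1+\eps)U^*+2\xi U\leq(1+2\eps)U^*$. It remains to halve~$\eps$.\qed

\subsection*{Proof of Corollary~\ref{cor-ltl}}

For $\rho=1$, there are at most $N=|S|\cdot\prod_i\lceil\alpha(i)\rceil$ combinations of a state and positive loads. For every pair $(G_j,R_j)$ we add a resource with capacity and initial load $k!\cdot N+1$. It is reloaded on $R_j$, and one unit of it is consumed on $G_j\setminus R_j$. For any~$\rho$, a $\rho$-safe play of the extended game satisfies the Streett condition.

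Suppose that some $1$-safe strategy of the original game ensures the Streett condition. Then there is one that uses the current loads and $k!$ further memory states~\cite{DJW97}. In the resulting graph with at most $k!\cdot N$ vertices, every reachable cycle that meets $G_j$ also meets~$R_j$. Thus a path that avoids $R_j$ uses $G_j$ at most $k!\cdot N$ times, and the strategy is $1$-safe in the extended game.

The new capacities have $\calO(k\log k+\log N)$ bits, so the time bounds follow from the two theorems and~\eqref{eq-log}. For an LTL formula, we first take the product of the game with a deterministic Streett automaton, whose size depends only on the formula.\qed

\section{Proofs of Lower Bounds}

We prove the three items of Theorem~\ref{thm-lower}. Each instance that we construct either has a $1$-safe strategy or has no $(1+\eps)$-safe strategy. An algorithm for $\eps$-synthesis distinguishes these two cases. We use two known consequences of ETH:
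\begin{itemize}
\item Rabin games, and hence Streett games, with $d$ pairs cannot be solved in time $2^{o(d\log d)}\cdot n^{\calO(1)}$~\cite{CPPST24};
\item the existence of a $k$-clique in a graph with $\nu$ vertices cannot be decided in time $f(k)\cdot\nu^{o(k)}$ for any computable~$f$~\cite{CHKX06}.
\end{itemize}
In the clique problem we assume that $2\leq k\leq\nu$, that the vertices are $1,\ldots,\nu$, and that the graph is simple and has an edge. Edges are available in both orientations.

\subsection*{Proof of Item 1}

As in~\cite{BCKN12} and in the proof of Corollary~\ref{cor-ltl}, we turn each Streett pair into a resource with capacity $d!\cdot|S|+1$. If player~$\Box$ wins the Streett game, then he has a $1$-safe strategy. Otherwise he has no $\rho$-safe strategy for any~$\rho$.\qed

\subsection*{Proof of Item 2}

There are $d=2k$ resources with capacity $2\nu+1$, and there are no reloads. For $i=1,\ldots,k$ in turn, player~$\Box$ selects a vertex $v_i$, consuming $2v_i$ of resource $i$ and $2(\nu-v_i)$ of resource $k+i$. The selected vertices are not stored in the states. Then player~$\Diamond$ selects $i<j$, and player~$\Box$ selects an edge $(u,u')$. This consumes $2(\nu-u)$ and $2u$ of the resources $i$ and $k+i$, and it consumes $2(\nu-u')$ and $2u'$ of the resources $j$ and $k+j$. The play ends in a loop that consumes nothing.

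If $(u,u')=(v_i,v_j)$, then no resource is consumed by more than~$2\nu$. Otherwise, some resource is consumed by at least $2\nu+2$. So a $k$-clique gives a $1$-safe strategy. If there is no $k$-clique, then player~$\Diamond$ can select $i<j$ such that $(v_i,v_j)$ is not an edge, and there is no $(1+\eps)$-safe strategy for $\eps=1/(2\nu+1)$. Both $n$ and $1/\eps$ are polynomial in~$\nu$.\qed

\subsection*{Proof of Item 3}

There are $d=k+1$ resources, numbered $0,\ldots,k$. Put $\ell=4\cdot64^\nu$, and let all capacities and initial loads be $19d\ell^2$. The following round is repeated forever. Player~$\Box$ selects $1\leq i<j\leq k$. Player~$\Diamond$ selects an edge $(u,u')$, which \emph{quotes} $u$ for $i$ and $u'$ for~$j$. Then player~$\Box$ chooses one of the two quotes, say $u$ for~$i$, and one of two trades:
\begin{itemize}
\item \emph{buy}: consume $4$ units of resource $0$ and gain $64^u$ units of resource~$i$;
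\item \emph{sell}: consume $4\cdot64^u$ units of resource $i$ and gain one unit of resource~$0$.
\end{itemize}
No other transitions change the loads. The binary length of the game is polynomial in~$\nu$.

Suppose that $v_1,\ldots,v_k$ is a clique, and let player~$\Diamond$ always select $(v_i,v_j)$. For $\rho=3/2$, the value $x(0)+\sum_{i\geq1}x(i)/64^{v_i}$ of the load $x$ decreases by at least $4-\rho$ in every round. So there is no $3/2$-safe strategy.

Now suppose that there is no $k$-clique, and let $\rho=1$. Let $z=\alpha-x\geq0$ be the current deficit, and define the \emph{profit} of a trade as the scalar product $z\cdot(g-c)$. We claim that in each round player~$\Box$ can secure a profit of at least $\|z\|_\infty/16$.

If $\|z\|_\infty=z(i)\geq8z(0)$ for some $i\geq1$, then he selects a pair containing $i$ and buys~$i$. The profit is at least $z(i)-4z(0)\geq z(i)/2$.

Otherwise $z(0)\geq\|z\|_\infty/8$. Call a vertex $u$ \emph{neutral} for $i$ if $z(0)/8<64^uz(i)<8z(0)$. Each $i$ has at most one neutral vertex. Since there is no $k$-clique, there are $i<j$ such that no edge quotes neutral vertices for both $i$ and~$j$. Player~$\Box$ selects this pair and uses a quote that is not neutral, say $u$ for~$i$. If $64^uz(i)\geq8z(0)$, then he buys, with a profit of at least $4z(0)$. If $64^uz(i)\leq z(0)/8$, then he sells, with a profit of at least $z(0)/2$. This proves the claim.

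The next deficit is $z'=\max\{\vec0,z+c-g\}$, and hence
\[
 \|z'\|_2^2\;\leq\;\|z+c-g\|_2^2\;\leq\;\|z\|_2^2-\|z\|_\infty/8+2\ell^2.
\]
If $\|z\|_\infty\geq16\ell^2$, then the Euclidean norm does not grow. Otherwise $\|z'\|_2\leq16d\ell^2+2\ell\leq18d\ell^2$. Initially $z=\vec0$, so the deficit of each resource is always at most $18d\ell^2$. Thus the strategy is $1$-safe.\qed

\end{document}
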